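# Island density and capture zones in one-dimensional submonolayer growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the point-island model of epitaxial growth on $\mathbb Z$. Particles are deposited at rate $F$ and hop at rate $D$, and $i+1$ of them on one site form an immobile island which absorbs later visitors. For every $i\ge1$, we prove that the rescaled islands converge, together with their sizes, to a self-similar splitting process on the line. At fixed coverage, the island density is asymptotic to an identified constant times $(F/D)^{1/4}$ for $i=1$, $(F/D)^{2/7}\log(D/F)^{-1/7}$ for $i=2$, and $(F/D)^{i/(2i+3)}$ for $i\ge 3$. This proves predictions of Pimpinelli, Villain and Wolf and of Kallabis, Krapivsky and Wolf. We also determine both tails of the capture zone distribution and the upper tail of the island size distribution. The proof rests on moment bounds for the mobile particles which hold across all length scales.

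**Contents.** 1. Introduction. 2. The point-island model. 3. Meetings in a frozen gap. 4. Tightness of the islands. 5. Convergence. 6. Capture zones and island sizes. Appendix A. The splitting density for pairs.

## 1. Introduction

In molecular beam epitaxy, atoms land on a substrate, diffuse, and either nucleate new islands or are captured by existing ones. The density of islands and the distribution of their sizes are the basic observables of this stage, and they are used to infer atomic rates from experiments [ETB]. The standard stochastic description is the point-island model of Bartelt and Evans [BE]. It has two parameters: the ratio $F/D$ of the deposition and hopping rates, and the critical size $i$ above which a cluster is stable. In dimension one, which describes strongly anisotropic surfaces, the classical rate equations fail. Scaling arguments give an island density of order $(F/D)^{1/4}$ for $i=1$ [PVW]. Kallabis, Krapivsky and Wolf [KKW] predicted the exponent $i/(2i+3)$ for $i\geq2$, with a logarithmic correction for $i=2$. To our knowledge, none of these exponents has been proved.

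The finer statistics have been more debated. Blackman and Mulheran [BM] modelled the gaps between islands by a fragmentation equation, and Grinfeld, Lamb, O'Neill and Mulheran [GLOM] extended it to all $i$. Assuming that adjacent gaps are independent, they derived predictions for the capture zone of an island, which is the half-sum of its two gaps. Pimpinelli and Einstein [PE] proposed instead a generalised Wigner surmise, with density proportional to $x^{2i+2}e^{-bx^2}$. The simulations of [OGLM] agree with the surmise at small sizes but not at large sizes, and it is conjectured there that gaps and capture zones have the same large-size exponent. For island sizes, the available closures give limit laws with or without a cut-off [AP].

The closest rigorous work is due to Georgiou and Wade [GW]. They consider Brownian particles on a bounded interval, with $i=1$. They prove convergence to an interval-splitting process when the deposition rate vanishes, and they find the long-time law of the normalised gaps at fixed rate. They ask for extensions to larger nucleation thresholds and to regimes with many active particles [GW, Section 3, (a) and (b)].

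In this article, we treat the original lattice model on the infinite line, for every $i\geq1$ and throughout the aggregation regime. We obtain the density with its constant, and the joint limit law of positions, birth times, capture zones and sizes. This answers the lattice versions of both questions of [GW]. Two difficulties are new. The system is never free of active particles, so it has no regeneration times; for $i\ge4$ and fixed coverage, even the mean number of particles in one gap diverges. Moreover, growth starts with a burst of nucleation which no splitting rate describes, and we must show that it is forgotten. We first prove tightness of the rare immobile species, and then compare the mobile species with an auxiliary system driven by the immobile one. This scheme is also used for spatial gene networks by Debussche and Huguet [DH], with different estimates.

The article is organised as follows. Section 2 presents the model, the limit process and the results. In Section 3, we compute the nucleation rate in a fixed gap and show that nucleations do not cluster. Section 4 contains the bounds which control the early stage. The convergence is proved in Section 5, and the tails are computed in Section 6. We do not treat higher dimensions or islands with spatial extent.

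## 2. The point-island model

### 2.1. The stochastic model

Let $k=i+1\ge2$. We choose the time unit so that $D=1$, and set $\varepsilon=F/D$. The lattice $\mathbb Z$ is initially empty. Particles, called monomers, are deposited at rate $\varepsilon$ on each site, and jump to each neighbouring site at rate $1$. When $k$ monomers occupy the same site, they form an island of size $k$ there. A monomer which jumps or is deposited on an island is absorbed and increases its size by one.

We denote by $S_t$ the set of islands at time $t$, and by $n(t)=\mathbb P(0\in S_t)$ their density. A gap is an interval between two consecutive islands. The coverage is $\theta=\varepsilon t$. The constants $c,C>0$ depend only on $k$, unless another dependence is indicated, and $\asymp$ denotes two-sided bounds with such constants.

Let $p_s$ be the transition kernel of one walk, and let
$$g(L)=\int_0^{L^2}\sum_x p_s(x)^k\,ds,\qquad L\ge2 .$$
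This is the mean time which $k$ walks started together spend together before time $L^2$. By the local limit theorem,
$$\max_x p_s(x)\le C(1+s)^{-1/2},\qquad \sum_xp_s(x)^k\asymp(1+s)^{-(k-1)/2},\tag{2.1}$$
and $\sum_xp_s(x)^3\sim(4\sqrt3\,\pi s)^{-1}$. Hence $g(L)\asymp L$ for $k=2$, $g(L)\sim\log L/(2\sqrt3\,\pi)$ for $k=3$, and $g(\infty)<\infty$ for $k\ge4$.

We now define an exponent $\alpha$, a constant $\kappa$ and a probability density $\varphi$ on $(0,1)$. For $k=2$, we set $\alpha=4$ and
$$\kappa\varphi(x)=\sum_{n\text{ odd}}\Big(\frac{48\tanh(n\pi/2)}{(n\pi)^4}-\frac{12}{(n\pi)^3}\Big)\sin(n\pi x).\tag{2.2}$$
The function $2\kappa\varphi$ is the function $\psi$ of [GW, Section 2]. It is proved in [GW] that $\psi$ is continuous, positive on $(0,1)$, and equivalent to $3x^2$ at $0$, and that $2\kappa=0.07826\ldots$

For $k\ge3$, we set $\alpha=2k+1$, we let $\varphi$ be the $\mathrm{Beta}(k+1,k+1)$ density, and
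$$\kappa=\frac{\sqrt3\,\pi}{3360}\quad(k=3),\qquad \kappa=\frac{k!}{2^k(2k+1)!\,g(\infty)}\quad(k\ge4).$$
In all cases, $\varphi$ is symmetric and $\varphi(x)\asymp x^k(1-x)^k$.

The nucleation rate in a gap of length $L$ will be asymptotic to
$$R(L)=\kappa\,\varepsilon^kL^\alpha\quad(k\ne3),\qquad R(L)=\kappa\,\varepsilon^3L^7/\log L\quad(k=3).$$
It satisfies
$$(L'/L)^4\le R(L')/R(L)\le(L'/L)^\alpha,\qquad 2\le L\le L'.\tag{2.3}$$
For $0<s\le1/R(2)$, we define the length $\ell(s)\geq2$ by $sR(\ell(s))=1$.

**Assumption 2.1.** The parameters $\varepsilon$ and $t$ vary along a sequence such that $\ell=\ell(t)$ satisfies $\ell\to\infty$ and $\ell^2/t\to0$.

This is the aggregation regime: the lattice is far from saturated, and the lifetime $\ell^2$ of a monomer is short compared with the elapsed time. The assumption holds when $\varepsilon\to0$ at fixed coverage.

### 2.2. The splitting process on the line

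In the splitting process on a bounded interval, each gap of length $z$ receives a new point at rate $z^\alpha$, at a relative position with density $\varphi$, independently of the other gaps. The total rate decreases at each split, so there is no explosion.

Consider a point born at time $\tau\le1$, and let $G^-_s,G^+_s$ be the lengths of its two gaps at time $s\ge\tau$. Its capture zone and its size are
$$\Gamma_s=\tfrac12(G_s^-+G_s^+),\qquad\sigma=\int_\tau^1\Gamma_s\,ds .$$
Its *mark* is $(\tau,G^-_1,G^+_1,\sigma)$. We say that marked point processes converge if $\sum_x\Psi(x,\text{mark of }x)$ converges in law for every bounded continuous $\Psi$ with bounded support in $x$.

We need to start the process from the whole line. We use the classical description of a tagged gap by a renewal process [BD, Be]. Suppose that the origin is uniformly placed in the initial interval, and let $J_0\supset J_1\supset\cdots$ be the successive gaps containing it. The ratios $V_n=|J_n|/|J_{n-1}|$ are independent, with density $2x\varphi(x)$. Independent fair coins decide whether $J_n$ is the left or the right part of $J_{n-1}$. The gap $J_n$ lasts for a time $E_n|J_n|^{-\alpha}$, with independent standard exponential variables $E_n$, and the discarded parts evolve independently. These data determine the positions of the $J_n$, since they shrink to the origin.

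Now let $(-\log|J_n|)_{n\in\mathbb Z}$ be the points of a stationary renewal process on $\mathbb R$, with steps distributed as $-\log V_1$. Let $J_n$ appear at time $\sum_{j<n}E_j|J_j|^{-\alpha}$, and keep the rest of the construction. We denote by $\mathcal S_s$ the set of points present at time $s$.

In both constructions, let $J^{(K)}$ be the first $J_n$ of length at most $K$. The mean number of renewal points in a unit interval is bounded, so
$$\mathbb E\big[\text{time at which }J^{(K)}\text{ appears}\big]\le CK^{-\alpha}.\tag{2.4}$$
From that time on, $J^{(K)}$ undergoes an ordinary splitting process with a uniformly placed origin. In the stationary construction, the law of $|J^{(K)}|/K$ does not depend on $K$. Hence these intervals exhaust $\mathbb R$, and $\mathcal S_s$ is locally finite. The stationarity of the renewal process also gives
$$(\mathcal S_{as})_{s>0}\overset{d}{=}(a^{-1/\alpha}\mathcal S_s)_{s>0},\qquad a>0.\tag{2.5}$$

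**Lemma 2.2.** *Let $J_\delta$ be random intervals in which, given the length, the origin is uniformly placed. Assume that $|J_\delta|\to\infty$ in probability as $\delta\to0$. Then the splitting process started from $J_\delta$ at time $\delta$, observed at time $1$, converges to $\mathcal S_1$ as a marked point process. Moreover, the law of $\mathcal S$ is translation invariant.*

*Proof.* For a renewal process whose steps have a density and a finite mean, the overshoot over a high level converges in total variation to the stationary one [As, Chapters VI–VII]. So, for fixed $K$, we can couple the two processes in such a way that, with probability tending to one, they have the same interval $J^{(K)}$ and the same evolution inside it, up to a time shift. By (2.4), this shift has mean absolute value at most $\delta+CK^{-\alpha}$. Almost surely, $\mathcal S$ is locally finite and has no birth at time $1$. Letting $\delta\to0$ and then $K\to\infty$ gives the convergence.

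A fixed translation changes the law of $J_\delta$ by $o(1)$ in total variation. Hence $\mathcal S$ is translation invariant up to time $1$, and for all times by (2.5). ∎

Let $\beta=-\mathbb E\log V_1$, and let
$$W=\sum_{j\ge1}E_j(V_1\cdots V_j)^\alpha,\qquad I=E_0+W .$$
The density of $I$ is $q(y)=\mathbb E[e^{W-y};W\le y]$. The next lemma is essentially known [BD, GLOM, GW]. We prove it in the form that we need.

**Lemma 2.3.** *The mean number of gaps of $\mathcal S_s$ with length in $dx$, per unit length, is $f_s(x)dx$, where*
$$f_s(x)=\frac{q(sx^\alpha)}{\beta x^2}.$$
*We have $f_1(x)\asymp x^k$ for $x\le1$, and $x^2e^{x^\alpha}f_1(x)$ increases to a finite positive limit as $x\to\infty$. In particular, $\mathcal S_1$ has the finite intensity*
$$c_k=\int_0^\infty f_1(x)\,dx=\frac{\mathbb E[I^{-1-1/\alpha}]}{\alpha\beta}.$$

*Proof.* The lengths $|J_n|$ have intensity $dx/(\beta x)$. Seen from a term of length $x$, the preceding ratios are independent copies of $V_1$. So this term is present between times distributed as $x^{-\alpha}W$ and $x^{-\alpha}(W+E_0)$, and it is present at time $s$ with probability $q(sx^\alpha)$. Since the length of the gap covering the origin has density $xf_s(x)$, the formula follows. Integrating this density gives $\mathbb E[1/I]=\alpha\beta$.

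We can write $W=V_1^\alpha I'$, with $I'$ a copy of $I$ independent of $V_1$. We have $\mathbb P(V_1\le a)\asymp a^{k+2}$ for $a\le1$. Also $\mathbb E[I^{-(k+2)/\alpha}]<\infty$, because $k+2\le\alpha$. Hence $q(y)\asymp\mathbb P(W\le y)\asymp y^{(k+2)/\alpha}$ for $y\le1$.

Finally, $e^yq(y)$ increases to $\mathbb Ee^W$. The numbers $a_n=\mathbb E[I^n]/n!=\sum_{j\le n}\mathbb E[W^j]/j!$ are finite by Minkowski's inequality, and satisfy $a_n-a_{n-1}=\mathbb E[V_1^{\alpha n}]a_n$. Therefore
$$\mathbb Ee^W=\lim_n a_n=\prod_{n\ge1}\big(1-\mathbb E[V_1^{\alpha n}]\big)^{-1}.$$
This product is finite, because $\varphi(x)\le C(1-x)^k$. ∎

We denote by $\mathbb P^0$ the Palm law of the mark. Thus $c_k\mathbb P^0(B)$ is the mean number, per unit length, of points of $\mathcal S_1$ whose mark is in $B$.

### 2.3. The main results

We give to each island $x\in S_t$ the mark
$$\Big(\frac{\text{birth time}}{t},\ \frac{\text{left gap}}{\ell},\ \frac{\text{right gap}}{\ell},\ \frac{\text{size}}{\varepsilon t\ell}\Big),$$
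where the gaps and the size are taken at time $t$.

**Theorem 2.4.** *Let $k\geq2$. Under Assumption 2.1, the marked point process $S_t/\ell$ converges to $\mathcal S_1$. Moreover $\ell\,n(t)\to c_k$, and the law of the mark of the site $0$, given that $0\in S_t$, converges weakly to $\mathbb P^0$.*

Solving $tR(\ell)=1$ with $t=\theta/\varepsilon$ gives the laws predicted in [PVW, KKW], with their constants.

**Corollary 2.5.** *For fixed $\theta>0$, as $\varepsilon=F/D\to0$,*
$$n(\theta/\varepsilon)\sim\begin{cases}c_2\,(\kappa\theta\varepsilon)^{1/4},& i=1,\\[3pt] c_3\Big(\dfrac{\sqrt3\,\pi\,\theta\,\varepsilon^2}{960\log(1/\varepsilon)}\Big)^{1/7},& i=2,\\[8pt] c_{i+1}\,(\kappa\theta\varepsilon^i)^{1/(2i+3)},& i\ge3.\end{cases}$$

By Theorem 2.4, the limiting gap density is $f_1/c_k$. For $i\ge2$, this justifies the fragmentation equation of [GLOM] with rate exponent $2i+3$. For $i=1$, the exponent is $4$, as in [GW], and not $5$ as in [BM]. Our second theorem describes the capture zones and the sizes.

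**Theorem 2.6.** *Let $k\geq2$.*

*(i) For $0<x\le1$, we have $\mathbb P^0(\Gamma_1\le x)\asymp x^{2i+4}$.*

*(ii) As $x\to\infty$, we have $\log\mathbb P^0(\Gamma_1>x)\sim\log\mathbb P^0(\sigma>x)\sim-2x^\alpha$.*

The generalised Wigner surmise would give $x^{2i+3}$ in (i) and a Gaussian tail in (ii), so it fails at both ends for every $i\geq1$. Point (ii) proves the equality of large-size exponents conjectured in [OGLM]. It also shows that the limiting island size distribution has no cut-off.

### 2.4. A construction from free paths

A *path* consists of a deposition time and a random walk trajectory started at that time, which is never stopped. Let $\Pi$ be the Poisson process of paths deposited at rate $\varepsilon$ on each site, at all times of $\mathbb R$. The model uses the paths deposited after time $0$: each monomer follows its path until it nucleates or is absorbed. On a bounded time interval, a given edge is crossed by none of these paths with positive probability. By ergodicity, such edges cut $\mathbb Z$ into finite pieces. So the model is well defined and translation invariant.

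Let $J$ be an interval with integer endpoints. A path is *alive in $J$* at time $s$ if it has been deposited and has stayed in the interior of $J$ up to time $s$. A *group* is a set $A$ of $k$ distinct paths. Let $T_A$ be the first time at which all its members occupy one site, and let $X_A$ be this site. We say that $A$ *meets in $J$* if $T_A<\infty$ and all its members are alive in $J$ at time $T_A$. Every nucleation is performed by a group $A$, at time $T_A$ and site $X_A$.

We often use the Mecke formula [LP, Chapter 4]. It states that the mean of a sum over $j$-tuples of distinct points of $\Pi$ is obtained by integrating the $j$ points against the intensity, the remaining points being an independent copy of $\Pi$.

## 3. Meetings in a frozen gap

In this section, we study the groups which meet in a fixed interval $J=[0,L]$, where $L\geq2$ is an integer. At any time, the paths of $\Pi$ alive in $J$ form a Poisson field with intensity
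$$u(x)=\tfrac12\varepsilon x(L-x).$$
A walk stays in the interior of $J$ for a time $s$ with probability at most $Ce^{-cs/L^2}$. We set, also for real $L\ge2$,
$$\rho=\varepsilon L^2,\qquad w(L)=\rho^kL^3/g(L)\asymp L^2R(L).$$
In particular, $w(\ell(s))\asymp\ell(s)^2/s$. This is the small parameter of the proof.

Let $1\le j\le k$ and $\mathbf x\in\{1,\dots,L-1\}^j$. Start $j$ independent walks from $\mathbf x$ at time $0$, independently of $\Pi$. Let $H_j(\mathbf x)$ be the mean number of sets $B\subset\Pi$ of $k-j$ paths such that, at some time $s\geq0$, the walks and the members of $B$ are alive in $J$ and occupy one site.

**Lemma 3.1.** *We have*
$$\sum_{\mathbf x}H_j(\mathbf x)\le C\rho^{-j}w(L)\quad(1\le j\le k),\qquad \max_{\mathbf x}H_j(\mathbf x)\le Cw(L)^{1-j/k}\quad(1\le j<k).$$

*Proof.* Consider the meetings during the window $[nL^2,(n+1)L^2]$, with $n\ge0$. They require the $j$ walks to be alive at time $nL^2$. Each member of $B$ must be alive at that time, or be deposited in $J$ during the window. Call such paths eligible, and ignore the boundary of $J$ after time $nL^2$. At any later time, the eligible paths form a Poisson field with intensity at most $2\rho$.

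By the strong Markov property, $k$ trajectories which are together during the window spend on average a time at least $g(L)$ together during $[nL^2,(n+2)L^2]$. So the window contributes to $H_j(\mathbf x)$ at most
$$\frac{(2\rho)^{k-j}}{g(L)}\int_0^{2L^2}\mathbb P_{\mathbf x}\big(\text{the $j$ walks are alive at time $nL^2$ and together at time }nL^2+s\big)\,ds .$$
By the symmetry of $p_s$, the sum of this probability over $\mathbf x$ is at most $CLe^{-cn}$. Summing over $n$ gives the first bound.

By (2.1), the same probability is at most $Ce^{-cn}(1+s)^{-(j-1)/2}$. So the second bound follows from
$$\int_0^{2L^2}(1+s)^{-(j-1)/2}ds\le CL^{3-3j/k}g(L)^{j/k}.$$
For $k=2$ and $j=1$, both sides are of order $L^2$. For $k\geq3$, the left side is $O(L^2)$, $O(L)$ or $O(\log L)$ according as $j=1$, $j=2$ or $3\le j<k$. The exponent $3-3j/k$ is then at least $2$, at least $1$, or positive, respectively. ∎

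Let $\lambda_L(x)$ be the mean number, per unit time, of groups of $\Pi$ which meet in $J$ with $X_A=x$. Let $r(L)=\sum_x\lambda_L(x)$. By stationarity, we may count the groups according to the deposition time of their oldest member. Hence
$$r(L)\le\varepsilon\sum_xH_1(x)\le CR(L).\tag{3.1}$$

**Lemma 3.2.** *Let $b>0$. Let $\mathcal N$ be the set of groups deposited in $(0,b]$ which meet in $J$ by time $b$, and let $N=|\mathcal N|$.*

*(i) The mean number of groups which meet in $J$ after time $0$, and contain a path deposited before time $0$, is at most $Cw(L)$.*

*(ii) For every function $\chi$ with $|\chi|\le1$,*
$$\Big|\mathbb E\sum_{A\in\mathcal N}\chi(X_A)-b\sum_x\lambda_L(x)\chi(x)\Big|\le Cw(L).$$

*(iii) If $w(L)\le1$, then $\mathbb E[N(N-1)]\le(br(L))^2+Cw(L)^{1/k}\,br(L)$.*

*Proof.* By the Mecke formula, the mean in (i) is at most $\sum_xu(x)H_1(x)\le Cw(L)$. A group which meets in $J$ during $(0,b]$ either belongs to $\mathcal N$ or is counted in (i). This gives (ii), and also $\mathbb EN\le br(L)$.

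In (iii), the pairs of disjoint groups contribute $(\mathbb EN)^2$. Consider a pair $A\ne A'$ with $j\in\{1,\dots,k-1\}$ common paths. Up to a factor $2$, we may assume that $T_A\le T_{A'}$. We apply the Mecke formula to $A$, and the strong Markov property at time $T_A$. For each choice of the common paths, the mean number of possible $A'$ is at most $H_j(X_A,\dots,X_A)\le Cw(L)^{1/k}$. ∎

We now identify the rate. For $k=2$, related single-gap computations appear in [PC, GW].

**Proposition 3.3.** *The measure $R(L)^{-1}\sum_x\lambda_L(x)\delta_{x/L}$ does not depend on $\varepsilon$. As $L\to\infty$, it converges weakly on $[0,1]$ to $\varphi(x)dx$.*

*Proof.* By the Mecke formula, $\lambda_L$ is proportional to $\varepsilon^k$. The limit for $k=2$ is computed in Appendix A, so let $k\ge3$.

Let $p^L_s(x,y)$ be the kernel of the walk killed at $0$ and $L$. We count the groups alive at the site $y$ at time $0$ according to their first meeting. This gives
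$$\frac{u(y)^k}{k!}=\sum_x\lambda_L(x)\int_0^\infty p_s^L(x,y)^k\,ds.\tag{3.2}$$

Let $\chi$ be continuous on $\mathbb R$, with compact support in $(0,1)$. We claim that, uniformly in $x$,
$$\int_0^\infty\sum_yp_s^L(x,y)^k\chi(y/L)\,ds=g(L)\big(\chi(x/L)+o(1)\big).\tag{3.3}$$
The integrand is bounded by $C\|\chi\|_\infty s^{-(k-1)/2}e^{-cs/L^2}$. So the times $s\ge L^2/\log L$ contribute $O(\log\log L)$ if $k=3$, and $o(1)$ if $k\geq4$. This is $o(g(L))$, and the same holds for the contribution of these times to $g(L)$.

For $s\le L^2/\log L$, the integrand differs from $\chi(x/L)\sum_yp_s(y)^k$ by at most
$$(\max p_s)^{k-1}\Big(\mathbb E_x\big|\chi(X_s/L)-\chi(x/L)\big|+k|\chi(x/L)|\,\mathbb P_x(X\text{ hits }\{0,L\}\text{ by time }s)\Big),$$
where $X$ is a free walk. The bracket tends to $0$ uniformly in $x$ and $s$. By (2.1), this proves (3.3).

We sum (3.2) against $\chi(y/L)$, and bound the error with (3.1). It follows that
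$$\sum_x\lambda_L(x)\chi(x/L)=\frac{\varepsilon^kL^{2k+1}}{2^kk!\,g(L)}\int_0^1y^k(1-y)^k\chi(y)\,dy+o(R(L))=R(L)\Big(\int_0^1\chi\varphi+o(1)\Big).$$

It remains to exclude a concentration at the endpoints. A group which meets in $[0,L]$ also meets in $[-L,2L]$, so $\lambda_L(x)\le\lambda_{3L}(x+L)$. We apply the interior convergence to $\lambda_{3L}$. For small $a$, the sites within distance $aL$ of $\{0,L\}$ then have $\lambda_L$-mass at most $(Ca+o(1))R(L)$. ∎

## 4. Tightness of the islands

We now show that the gaps at time $s$ are of order $\ell(s)$. The model is not monotone, since an additional path may create an island which prevents other nucleations. We get around this by using only one decreasing event of the free paths.

For a finite set $U$ of consecutive sites, let $\mathcal E(U,s)$ be the event that no group deposited after time $0$ meets by time $s$ with all its members staying in $U$ until the meeting. This event is preserved when paths are removed. Moreover,
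$$\{S_s\cap U=\emptyset\}\subset\mathcal E(U,s).\tag{4.1}$$
Indeed, if such a group exists, then either it nucleates, or one of its members has already been stopped at an island of $U$.

Let $K_0\geq2$ be a large constant, fixed in the next proof. We call a time $s$ *admissible* if $\ell(s)\ge K_0$ and $s\ge K_0\ell(s)^2$. If there are admissible times, they form an interval whose left endpoint $s_0$ satisfies $s_0=K_0\ell(s_0)^2$.

**Lemma 4.1.** *If $s$ is admissible, then $\mathbb P(\mathcal E(U,s))\le Ce^{-c|U|/\ell(s)}$.*

*Proof.* We apply Lemma 3.2 with $L=\lceil\ell(s)\rceil$ and $b=s$. If $K_0$ is large enough, Proposition 3.3 gives $1/2\le sr(L)\le2$, while $w(L)\le C/K_0$ is small. Then $\mathbb EN\ge1/4$ and $\mathbb EN^2\le C$, so $\mathbb P(N\ge1)\ge c$.

The set $U$ contains the disjoint interiors of $\lfloor|U|/L\rfloor$ intervals of length $L$. The corresponding variables $N$ are independent, and they all vanish on $\mathcal E(U,s)$. ∎

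For $\mathbf x\in\mathbb Z^j$, let $\eta_s(\mathbf x)$ be the number of ordered $j$-tuples of distinct monomers located at $x_1,\dots,x_j$ at time $s$. For $j=0$, we set $\eta_s=1$.

**Lemma 4.2.** *Let $s$ be admissible, $0\le j\le k$ and $\mathbf x\in\mathbb Z^j$. For every finite set $U$ of consecutive sites, possibly empty,*
$$\mathbb E\big[\eta_{2s}(\mathbf x);\,S_{2s}\cap U=\emptyset\big]\le C\big(\varepsilon\ell(s)^2\big)^je^{-c|U|/\ell(s)}.$$

*Proof.* For a path $\omega$, let $U_\omega$ be the set of sites which it visits during $[s,2s]$. If $\omega$ is still a monomer at time $2s$, then $S_s\cap U_\omega=\emptyset$. By (4.1), a tuple $(\omega_1,\dots,\omega_j)$ contributes only if the events $\mathcal E(U,s),\mathcal E(U_{\omega_1},s),\dots,\mathcal E(U_{\omega_j},s)$ all hold. They still hold when the tuple is removed from $\Pi$.

We apply the Mecke formula, Hölder's inequality for these $j+1$ events, and Lemma 4.1. The expectation is at most
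$$Ce^{-c|U|/\ell(s)}\Big(\varepsilon\int_0^{2s}\mathbb E\,e^{-c\,\mathrm{Ran}(a\wedge s)/\ell(s)}\,da\Big)^j .$$
Here $a$ is the age of the path, and $\mathrm{Ran}(a)$ is the number of sites visited by a walk in time $a$. We have summed over the deposition site by translation invariance.

The mean time during which $\mathrm{Ran}$ equals $m$ is the mean exit time of $\{1,\dots,m\}$ from $1$, that is $m/2$. So the integral is at most
$$2\int_0^\infty\mathbb E\,e^{-c\,\mathrm{Ran}(a)/\ell(s)}\,da=\sum_{m\ge1}m\,e^{-cm/\ell(s)}\le C\ell(s)^2 .\qquad∎$$

**Proposition 4.3.** *If $T$ is admissible, then $n(T)\le C/\ell(T)$.*

*Proof.* Let $v\geq0$ and $L\ge2$. Suppose that $\mathbb E\eta_v(\mathbf x)\le C(\varepsilon L^2)^j$ for all $j\le k$ and $\mathbf x\in\mathbb Z^j$. We claim that
$$n(v+L^2)-n(v)\le Cw(L)/L.\tag{4.2}$$

Consider the free paths of the monomers present at time $v$, together with the paths deposited during $(v,v+L^2]$. Since $p_s$ is doubly stochastic, the mean number of groups of these paths on a given site is at most $C(\varepsilon L^2)^k$ at all later times. So the total time which such groups spend together during $[v,v+2L^2]$ has mean at most $CL^2(\varepsilon L^2)^k$ per site.

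The islands born during $(v,v+L^2]$ are created by distinct such groups. By the strong Markov property, the free paths of each of them spend on average a time $g(L)$ together during the next $L^2$ units of time. By translation invariance, $(n(v+L^2)-n(v))g(L)\le CL^2(\varepsilon L^2)^k$. This is (4.2).

For $v\le2s_0$, the monomers are contained in a Poisson field with intensity $\varepsilon v\le2K_0\varepsilon\ell(s_0)^2$. So (4.2) applies with $L=\ell(s_0)$, and gives $n(2s_0)\le C/\ell(s_0)$.

Next let $s=2^ms_0$, with $m\geq0$ and $2s<T$. For $2s\le v\le4s\wedge T$, the time $v/2$ is admissible and $\ell(v/2)\le\ell(s)$. By Lemma 4.2, (4.2) applies with $L=\ell(s)$. We use it on at most $3s/L^2$ consecutive intervals. Since $w(L)\asymp L^2/s$, we obtain
$$n(4s\wedge T)-n(2s)\le\frac C{\ell(s)}\le\frac{C(s/T)^{1/\alpha}}{\ell(T)},$$
where the last step is (2.3). We conclude by summing over $m$. ∎

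## 5. Convergence

In this section, we prove Theorem 2.4. We fix $\delta\in(0,1)$ and restart the system at time $v=\delta t$. We first show that the monomers present at that time take no part in the later nucleations near the origin. We then replace the islands by a Markov chain, which converges to a splitting process. Finally we let $\delta\to0$.

By (2.3),
$$\delta^{-1/\alpha}\ell\le\ell(v)\le\ell(v/2)\le(2/\delta)^{1/4}\ell .$$
So $v/2$ and $v$ are eventually admissible, and Proposition 4.3 gives
$$\ell\,n(v)\le C\delta^{1/\alpha}.\tag{5.1}$$
We have $w(\ell)\asymp\ell^2/t\to0$. Since $g(\ell)\ell^{k-3}\ge c$, we also have $\varepsilon\ell^3\ge cw(\ell)^{1/k}$. Therefore
$$\varepsilon t\ell\asymp\varepsilon\ell^3/w(\ell)\to\infty.\tag{5.2}$$

### 5.1. The monomers of the early stage

We call *old* the monomers present at time $v$, and *new* the paths deposited after $v$. Let $J^*$ be the smallest interval with endpoints in $S_v$ whose interior contains $[-\ell,\ell]$.

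Consider the groups made of old monomers and new paths, with at least one old monomer. Let $N_{\rm old}$ be the number of those whose free paths occupy one site at some time after $v$, having stayed in the interior of $J^*$ since time $v$ or since their deposition. Let $N_{\rm new}$ be the number of groups of new paths which meet in $J^*$ by time $t$. Every nucleation in $J^*$ during $(v,t]$ is counted by one of these two numbers.

**Lemma 5.1.** *For fixed $\delta$, the variables $|J^*|/\ell$ are tight, and the mean number of old monomers in $J^*$ is at most $C_\delta\,\varepsilon\ell^3$. Moreover $\mathbb EN_{\rm old}\to0$, and the variables $N_{\rm new}$ are uniformly integrable.*

*Proof.* Let $M$ be the smallest integer such that $J^*\subset[-M\lceil\ell\rceil,M\lceil\ell\rceil]$. If $M=m\ge3$, one of two given sets of $(m-2)\lceil\ell\rceil$ consecutive sites contains no island at time $v$. By Lemma 4.2,
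$$\mathbb E[\eta_v(\mathbf x);M=m]\le C_\delta(\varepsilon\ell^2)^je^{-c_\delta m},\qquad m\geq1,\ 0\le j\le k,\ \mathbf x\in\mathbb Z^j.$$
The cases $j=0$ and $j=1$ give the first two statements.

On $\{M=m\}$, we use the Markov property at time $v$, and Lemma 3.1 in the interval $[-m\lceil\ell\rceil,m\lceil\ell\rceil]$. This yields
$$\mathbb EN_{\rm old}\le\sum_{m\geq1}\sum_{j=1}^k\sum_{\mathbf x}\mathbb E[\eta_v(\mathbf x);M=m]\,H_j(\mathbf x)\le C_\delta\,w(\ell)\sum_{m\geq1} m^{2k+3}e^{-c_\delta m}\to0 .$$

The new paths are independent of $J^*$. By (3.1), $\mathbb E[N_{\rm new}\mid J^*]\le t\,r(|J^*|)\le CM^\alpha$. So $\mathbb E[N_{\rm new};M>m]$ is uniformly small for large $m$. For fixed $m$, Lemma 3.2(iii) shows that $\mathbb E[N_{\rm new}^2;M\le m]$ is eventually bounded. ∎

### 5.2. The auxiliary chain

Let $J\subset J^*$ be the gap of $S_v$ which contains $[0,1]$. By translation invariance, given $|J|$, its left endpoint is uniform on $\{-|J|+1,\dots,0\}$. By (5.1), for all $a>0$,
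$$\mathbb P(|J|\le a\ell)\le Ca\delta^{1/\alpha}.\tag{5.3}$$
So, along a subsequence, $J/\ell$ converges in law to an interval $J_\delta$ of positive finite length, in which the origin is uniformly placed.

**Proposition 5.2.** *Along this subsequence, the islands of $S_t$ in the interior of $J$, rescaled and marked, converge jointly with $J/\ell$ to the splitting process started from $J_\delta$ at time $\delta$ and observed at time $1$.*

*Proof.* We cut $(v,t]$ into $\lceil\sqrt t/\ell\rceil$ blocks of equal length $b$, numbered from $0$. Then $\ell^2/b\to0$ and $b/t\to0$.

Let $\Sigma_0$ consist of the endpoints of $J$. We obtain $\Sigma_{m+1}$ from $\Sigma_m$ by adding the sites $X_A$ of all the groups $A$ which are deposited in block $m$ and meet in a gap of $\Sigma_m$ before the end of this block. This is a Markov chain. It depends only on $J$ and on the new paths, which are independent of $J$. In all statements about the new paths, we may therefore suppose that $J$ is deterministic and that $J/\ell$ converges to a non-degenerate interval.

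*Step 1: the limit of the chain.* Consider a gap of length $L$ with $L/\ell\to z>0$. Then $tR(L)\to z^\alpha$ and $w(L)=o(b/t)$. By Lemma 3.2 and Proposition 3.3, the number $N$ of groups selected in this gap during one block satisfies
$$\mathbb EN=\frac bt\,(z^\alpha+o(1)),\qquad\mathbb E[N(N-1)]=o(b/t).$$
Hence $\mathbb P(N=1)\sim z^\alpha b/t$ and $\mathbb P(N\geq2)=o(b/t)$. Given $N=1$, the same results show that the relative position of the new point converges in law to the density $\varphi$. Different gaps use independent paths.

The holding times of the chain are geometric. By induction on the number of jumps, the successive jump times divided by $t$, and the new points divided by $\ell$, converge jointly to those of the splitting process. This process does not explode and has almost surely no jump at time $1$. So the number of jumps of the chain is tight, and its whole history converges.

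*Step 2: the chain describes the islands.* Let $\mathcal G$ be the event that the following three properties hold.

- $N_{\rm old}=0$.
- Every group of new paths which meets in $J$ by time $t$ is deposited and meets within a single block.
- No block contains two such groups.

The first property holds with probability tending to one, by Lemma 5.1. For the second, we apply Lemma 3.2(i) at the end of each block. For the third, we apply Lemma 3.2(iii) to each block. The probability that one of these two fails is
$$O\Big(\frac tb\Big(w(\ell)+\frac{b^2}{t^2}+w(\ell)^{1/k}\frac bt\Big)\Big)=O\Big(\frac{\ell^2}b+\frac bt+w(\ell)^{1/k}\Big)\to0 .$$

We claim that, on $\mathcal G$, the set of islands in $J$ at the beginning of block $m$ is $\Sigma_m$. Suppose that this holds for some $m$. A nucleation in $J$ during block $m$ involves only new paths, and they meet in $J$. So they were deposited in this block. As they were not absorbed, they meet in a gap of $\Sigma_m$, and the new island belongs to $\Sigma_{m+1}$.

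Conversely, let $A$ be a group selected by the chain in block $m$. It is the only group of new paths which meets in $J$ during this block. So no island appears in $J$ during the block before $T_A$. The members of $A$ avoid $\Sigma_m$, so they remain monomers until $T_A$, and then they nucleate. This proves the claim by induction, up to time $t$.

Since $b=o(t)$, the positions, the birth times and the gaps converge.

*Step 3: the sizes.* Fix an integer $j\ge1$, and let $x$ be the $j$-th point created by the chain, if it exists. For each later block $m$, let $\Gamma(m)$ be the half-sum of the two gaps of $\Sigma_m$ adjacent to $x$. Let $Q_m$ be the number of paths deposited in $J$ during block $m$ whose first visit to $\Sigma_m$ takes place at $x$.

By the gambler's ruin formula, given the paths deposited in the earlier blocks, $Q_m$ is a Poisson variable with mean $\varepsilon b\Gamma(m)$. Hence the martingale sum $\sum_m(Q_m-\varepsilon b\Gamma(m))$ has variance at most $\varepsilon t|J|$. By (5.2),
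$$\frac1{\varepsilon t\ell}\sum_mQ_m-\sum_m\frac bt\,\frac{\Gamma(m)}\ell\to0\quad\text{in probability}.$$
By Step 1, the last sum converges to $\int_\tau^1\Gamma_s\,ds$, jointly with the history of the chain.

On $\mathcal G$, the size of $x$ at time $t$ can differ from $\sum_mQ_m$ only through three kinds of particles:

- the old monomers in $J$;
- the new paths which are still alive in $J$ at the end of their block;
- the paths deposited in $J$ during a block where the chain jumps.

Indeed, any other particle deposited in $J$ during block $m$ is absorbed within this block, at its first visit to $\Sigma_m$.

The first kind has mean number $O(\varepsilon\ell^3)$, by Lemma 5.1. The second has mean number $O(\varepsilon\ell^3t/b)$. Both are $o(\varepsilon t\ell)$. For the third kind, the number of blocks concerned is tight. By (5.2) and the functional law of large numbers for the Poisson process, the largest number of depositions in $J$ during one block is $o(\varepsilon t\ell)$ in probability. So the sizes converge too. ∎

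### 5.3. Identification of the limit and conclusion

*Proof of Theorem 2.4.* From any subsequence, we extract a further one along which Proposition 5.2 applies for every $\delta\in\{1/2,1/3,\dots\}$. Fix $a\geq1$. By (5.1), the window $[-a\ell,a\ell]$ lies in the interior of $J$, except with probability at most $Ca\delta^{1/\alpha}$. By (5.3), $|J_\delta|\to\infty$ in probability as $\delta\to0$. Proposition 5.2 and Lemma 2.2 then give the convergence of the marked point process to $\mathcal S_1$. The limit does not depend on the subsequence.

Let $Z$ be the number of islands of $S_t$ in $[-\ell,\ell]$. For every $\delta$,
$$Z\le|S_v\cap[-\ell,\ell]|+N_{\rm old}+N_{\rm new}.$$
By (5.1) and Lemma 5.1,
$$\lim_{K\to\infty}\limsup\,\mathbb E(Z-K)^+\le C\delta^{1/\alpha}.$$
As $\delta$ is arbitrary, $Z$ is uniformly integrable.

Let $\chi$ be continuous, supported in $[-1,1]$, with integral $1$. Let $\Phi$ be a bounded continuous function of the mark. We can now pass to the limit in the mean of $\sum_{x\in S_t}\chi(x/\ell)\Phi(\text{mark of }x)$. By translation invariance, this gives
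$$\ell\,\mathbb E\big[\Phi(\text{mark of }0);\,0\in S_t\big]\to c_k\,\mathbb E^0[\Phi].$$
The choice $\Phi=1$ gives the density, and the general case gives the law of the mark. ∎

## 6. Capture zones and island sizes

In this section, we prove Theorem 2.6 by following an island from its birth. By Lemma 2.3, the points of $\mathcal S$ born at time $\tau$, with initial gaps $y_1$ and $y_2$, have intensity
$$f_\tau(z)\,z^{\alpha-1}\varphi(y_1/z)\,d\tau\,dy_1dy_2,\qquad z=y_1+y_2,\tag{6.1}$$
per unit length. The total mass of this measure on $\{\tau\le1\}$ is $c_k$. After the birth, the two gaps are independent Markov processes with the same transitions: a process $Y$ which jumps from $y$ to $\xi y$ at rate $y^\alpha$, where $\xi$ has density $\varphi$.

**Lemma 6.1.** *(i) For $y>x>0$, we have $\mathbb P_y(Y_1\le x)\le Cx^{k+1}$.*

*(ii) For $0<\lambda<1$, there exist $p,C_\lambda>0$ such that, for all $y>0$,*
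$$\mathbb E_y\exp\Big(\lambda\int_0^1Y_s^\alpha ds\Big)\le C_\lambda(1+y)^p .$$

*Proof.* Let $\gamma=\alpha-k-1$, so that $1\le\gamma<\alpha$. By Jensen's inequality,
$$\frac d{ds}\mathbb E_y Y_s^\gamma=-(1-\mathbb E\xi^\gamma)\,\mathbb E_yY_s^{\gamma+\alpha}\le-c\,(\mathbb E_yY_s^\gamma)^{1+\alpha/\gamma}.$$
Hence $\mathbb E_yY_s^\gamma\le Cs^{-\gamma/\alpha}$, uniformly in $y$. From a state $y'>x$, the rate of jumps into $(0,x]$ is at most $C(y')^{\alpha}(x/y')^{k+1}$. So the probability in (i) is at most $Cx^{k+1}\int_0^1\mathbb E_yY_s^\gamma\,ds\le Cx^{k+1}$.

For (ii), choose $p$ such that $1-\mathbb E\xi^p>\lambda$, and let $h(y)=1+y^p$. The generator $\mathcal L$ of $Y$ satisfies
$$\mathcal Lh(y)+\lambda y^\alpha h(y)=y^\alpha\big(\lambda-(1-\mathbb E\xi^p-\lambda)y^p\big)\le K$$
for some constant $K=K(\lambda)>0$. As $h\geq1$, the process $h(Y_s)\exp(\lambda\int_0^sY^\alpha-Ks)$ is a supermartingale, and (ii) follows. ∎

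*Proof of Theorem 2.6(i).* If $\Gamma_1\le x$, both gaps are at most $2x$ at time $1$. We distinguish three cases, according to the initial gaps.

If both exceed $2x$, the contribution is at most $Cx^{2k+2}$, by Lemma 6.1(i).

Since $f_\tau(z)=\tau^{2/\alpha}f_1(\tau^{1/\alpha}z)$, the mass of $\{\tau\le1,\ y_1\le2x\}$ in (6.1) is at most
$$Cx^{k+1}\int_0^1\!\!\int_0^\infty z^\gamma f_\tau(z)\,dz\,d\tau\le Cx^{k+1}\int_0^1\tau^{(1-\gamma)/\alpha}d\tau\le Cx^{k+1}.$$
If exactly one initial gap exceeds $2x$, Lemma 6.1(i) gives a second factor $Cx^{k+1}$.

If both are at most $2x$, then $z\le4x$. As $f_\tau(z)\le Cz^k$ for $\tau\le1$, the contribution is at most $Cx^{k+\alpha+1}\le Cx^{2k+2}$.

For the lower bound, note that the births with $\tau\le1/2$ and $y_1,y_2\in[1,2]$ have positive mass. For each of the two gaps, the first jump occurs before time $1$ and lands below $x$ with probability at least $cx^{k+1}$. Since $2k+2=2i+4$, this proves (i). ∎

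*Proof of Theorem 2.6(ii).* We begin with the lower bound. Let $0<a<1$. Consider the points born before time $x^{-\alpha}$, with $y_1,y_2\in[(1+a)x,(1+2a)x]$, whose gaps do not split before time $1$. For large $x$, they satisfy $\Gamma_1>x$ and $\sigma>x$. We have
$$\int_0^{s}f_\tau(z)z^{\alpha-1}d\tau=\frac{\mathbb P(I\le sz^\alpha)}{\beta z^3}.\tag{6.2}$$
So the intensity of these points is at least $c_ax^{-1}\exp(-2(1+2a)^\alpha x^\alpha)$. Letting $a\to0$ gives both lower bounds.

For the upper bound, fix $\delta,\lambda\in(0,1)$. To a point of $\mathcal S_1$, born at time $\tau$ in a gap of length $z$, we associate
$$\Xi=\tau z^\alpha\mathbf 1_{\tau>\delta}+\int_{\tau\vee\delta}^1\big((G_s^-)^\alpha+(G_s^+)^\alpha\big)ds .$$
We claim that the sum of $e^{\lambda\Xi}$ over the points has a finite mean per unit length. By Lemma 6.1(ii) and the inequality of arithmetic and geometric means, the points present at time $\delta$ contribute at most
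$$C_\lambda^2\int_0^\infty(1+z)^{2p}f_\delta(z)\,dz .$$
The later points contribute at most
$$C_\lambda^2\int_\delta^1\!\!\int_0^\infty(1+z)^{2p}z^\alpha e^{\lambda\tau z^\alpha}f_\tau(z)\,dz\,d\tau .$$
Both integrals are finite, by Lemma 2.3.

The function $s\mapsto\Gamma_s$ is non-increasing, and $z\ge2\Gamma_1$. By convexity, $\Xi\ge2(1-\delta)\Gamma_1^\alpha$. So Markov's inequality gives
$$\mathbb P^0(\Gamma_1>x)\le C_{\delta,\lambda}\,e^{-2\lambda(1-\delta)x^\alpha}.$$

Next write $\sigma=\sum_{m\ge0}\sigma_m$, where $\sigma_m$ is the integral of $\Gamma_s$ over $[\delta^{m+1},\delta^m]\cap[\tau,1]$. By Jensen's inequality, $\Xi\ge2\sigma_0^\alpha$. So the points with $\sigma_0>x$ have intensity at most $C_{\delta,\lambda}e^{-2\lambda x^\alpha}$. By (2.5), the intensity of the points with $\sigma_m>\delta^{m(1-1/\alpha)}x$ is $\delta^{m/\alpha}$ times that of the points with $\sigma_0>x$. Summing over $m$, we obtain
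$$\mathbb P^0\Big(\sigma>\frac x{1-\delta^{1-1/\alpha}}\Big)\le C_{\delta,\lambda}\,e^{-2\lambda x^\alpha}.$$
We conclude by letting $\delta\to0$ and $\lambda\to1$. ∎

**Remark 6.2.** The independence of adjacent gaps, assumed in [BM, GLOM], does not hold in the limit. Indeed, keep only the points whose gaps have not split since their birth. By (6.1) and (6.2), for large $x$ and $y_1,y_2\in[x,2x]$, they give to $(G_1^-,G_1^+)$ a density at least $cx^{-3}e^{-y_1^\alpha-y_2^\alpha}$. By Lemma 2.3, the product of the marginal densities is at most $Cx^{-4}e^{-y_1^\alpha-y_2^\alpha}$.

## Appendix A. The splitting density for pairs

We prove Proposition 3.3 for $k=2$. Let $\chi$ be continuous on $[0,1]$. We count each pair at the deposition time of its younger member. This gives
$$\sum_x\lambda_L(x)\chi(x/L)=\varepsilon\sum_{y,z=1}^{L-1}u(z)\,\mathbb E_{y,z}\big[\chi(X/L);\text{ the two walks meet before either hits }\{0,L\}\big],$$
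where $X$ is the meeting site. The two walks cannot exchange their order without meeting. By Donsker's theorem and dominated convergence, the right side divided by $\varepsilon^2L^4$ tends to
$$\iint_{0<y<z<1}\frac{y(1-y)+z(1-z)}2\,h(y,z)\,dy\,dz.\tag{A.1}$$
Here $h$ is the bounded harmonic function on the triangle which equals $\chi$ on the diagonal and $0$ on the two other sides. Brownian motion does not hit the corners, so it suffices to identify (A.1) for smooth $\chi$ with compact support in $(0,1)$.

Let $a=(y+z)/2$ and $b=(z-y)/2$. For odd $n$, the function
$$h_n=\frac{\sin(n\pi a)\cosh(n\pi(b-\frac12))-\sin(n\pi b)\cosh(n\pi(a-\frac12))}{\cosh(n\pi/2)}$$
is harmonic, equals $\sin(n\pi a)$ on the diagonal, and vanishes on the two other sides. Set
$$P=\frac{y(1-y)z(1-z)+y(1-z)}4-\sum_{n\text{ odd}}\frac{24}{(n\pi)^5}h_n .$$
Then $-\Delta_{y,z}P=(y(1-y)+z(1-z))/2$. Moreover $P$ vanishes on the boundary of the triangle, because $a-2a^3+a^4=\sum_{n\text{ odd}}96(n\pi)^{-5}\sin(n\pi a)$.

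By Green's formula, (A.1) equals $\int_0^1\chi(a)\,\partial_bP|_{b=0}\,da$, where
$$\partial_bP|_{b=0}=-\frac14+\sum_{n\text{ odd}}\frac{24}{(n\pi)^4}\Big(\tanh(n\pi/2)\sin(n\pi a)+\frac{\cosh(n\pi(a-\frac12))}{\cosh(n\pi/2)}\Big).$$
The even sine coefficients of this function vanish by symmetry. For odd $m$, the $m$-th one is
$$-\frac1{m\pi}+\frac{24\tanh(m\pi/2)}{(m\pi)^4}+\frac{96m}{\pi^5}\sum_{n\text{ odd}}\frac1{n^4(m^2+n^2)}=\frac{48\tanh(m\pi/2)}{(m\pi)^4}-\frac{12}{(m\pi)^3}.$$
We have used partial fractions and the identities
$$\sum_{n\text{ odd}}\frac1{n^2}=\frac{\pi^2}8,\qquad\sum_{n\text{ odd}}\frac1{n^4}=\frac{\pi^4}{96},\qquad\sum_{n\text{ odd}}\frac1{m^2+n^2}=\frac{\pi\tanh(m\pi/2)}{4m}.$$
By (2.2), the limit (A.1) is $\kappa\int_0^1\chi\varphi$, as required. ∎
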